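\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ind}{\operatorname{ind}}

\title{Betti numbers of random molecular chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study configuration spaces of closed polygons in $\R^3$ with prescribed side lengths and bond angles. For random polygons with $n$ sides and one free angle we find the exponential growth rate of the expected Betti number in every degree proportional to $n$. The rate undergoes a phase transition. In low degrees it follows the universal binomial law known for planar linkages. Near the middle degree it is strictly larger, is given by a renewal equation, and depends on the distribution of the lengths. The new rate is also a lower bound when all angles are prescribed. Finally, we prove that for large $n$ the conformation space of the cycloalkane $C_nH_{2n}$ has total Betti number at least $2.2^n$, exponentially more than the torus of dihedral angles which contains it.
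\end{abstract}

\section{Introduction}

When the parameters of a mechanism are known only statistically, its configuration space is a random manifold. Farber and Kappeler \cite{FK} proposed to study the expected Betti numbers of such manifolds, with robots and closed molecular chains in mind. For planar $n$-gons and two distributions of the side lengths they showed that, for fixed $p$, the expected $p$-th Betti number is exponentially close to $\binom{n-1}{p}$. They asked whether this answer is universal.

Later work confirmed the universality. Farber \cite{F} treated a large class of measures, as well as polygons in $\R^3$, and asked for the expected total Betti number. Dombry and Mazza \cite{DM} considered independent lengths with any diffuse law having an exponential moment. In the plane they found that the Betti number of degree $xn$ has exponential growth rate
$$H(x)=-x\log x-(1-x)\log(1-x).$$
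They also found that the expected total Betti number is asymptotic to $2^{n-1}$ in the plane and to $n2^{n-2}$ in space. These results use closed formulae for the Betti numbers, such as that of Farber and Sch\"utz \cite{FS}.

In all these models the angles between the bars are free. In a molecule the bond angles are prescribed as well, and the chain moves by rotations about its bonds. In this paper we show that this changes the answer on the exponential scale.

Fix lengths $l_1,\dots,l_n>0$ and angles $\alpha_1,\dots,\alpha_n\in(0,\pi)$; the bond angles are $\pi-\alpha_i$. The shapes of the open chain form the space
$$T=\{(u_1,\dots,u_n)\in (S^2)^n;\ \angle(u_i,u_{i+1})=\alpha_i \text{ for } i<n\}/{\rm SO}(3).$$
It is a torus of dimension $n-2$ with the dihedral angles as coordinates. We study the subspaces
$$M=\Big\{u\in T;\ \sum l_iu_i=0\Big\},\qquad R=\{u\in M;\ \angle(u_n,u_1)=\alpha_n\}.$$
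Thus $M$ describes chains closed by a ball joint, and $R$ describes ring molecules. Self-intersections are allowed, as in \cite{FK}. We write $b_p$ for the Betti numbers over a fixed field, and $b=\sum_p b_p$.

The cycloalkane $C_nH_{2n}$ corresponds to $l_i=1$ and $\alpha_i=\alpha_*=\arccos(1/3)$. Its space $R$ was studied by Crippen \cite{C} and O'Hara \cite{O} for $n\le 7$, and numerically for $n=8$ in \cite{MTCW}. Borcea and Streinu \cite{BS} described the critical points of the end-to-end distance on $T$ and expressed the Euler characteristic of $M$ through their indices. We know of no formula for the Betti numbers of $M$ or $R$, and of no earlier determination of their growth rate.

Our random model is the following.
\begin{quote}\it
All parameters are independent. The lengths $l_i$ have a law $\mu$ on $(0,1]$ whose support contains $1$. The numbers $\cos\alpha_i$ are uniform in $[-1,1]$.
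\end{quote}
These are the lengths and angles of an isotropic random walk. Up to scaling, any bounded law of the lengths is allowed, including a point mass. For uniform $\mu$ we obtain the Lebesgue measure on a cube of parameters, as in \cite{FK}.

The answer is expressed through a {\it random planar chain}. It has $k\ge2$ edges, whose lengths have law $\mu$, and turning angles $\theta_1,\dots,\theta_{k-1}$ with density $\frac14|\sin\theta|$ on $(-\pi,\pi)$, all independent. Its {\it chord} is the vector from the first vertex to the last. Let $e$ be one of the two unit vectors parallel to the chord, chosen by a fair coin, and let $\gamma_j$ be the oriented angle from $e$ to the $j$-th edge. Put $y_j=\sum_{i\le j}l_i\sin\gamma_i$ and
\begin{equation}\label{hq}
h=\sum_{i=1}^k l_i\cos\gamma_i,\qquad
q={\bf 1}_{h>0}+\#\{j<k;\ y_j\sin\gamma_j\sin\gamma_{j+1}\sin\theta_j>0\}.
\end{equation}
For real $s,t$ and $0<x<1$ define
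\begin{gather*}
w_k(s,t)=2^k\,\E\big(|\sin\gamma_1\sin\gamma_k|\,e^{sq+th}\big),\\
\Lambda(s,t)=\inf\Big\{\lambda;\ \sum_{k\ge2}w_k(s,t)e^{-\lambda k}\le1\Big\},\qquad
\sigma(x)=\inf_{s,t}\big(\Lambda(s,t)-sx\big).
\end{gather*}
Finally, define $\rho$ by the equation
\begin{equation}\label{rho}
\sum_{k\ge2}a_k\,(2/\rho)^k=1,\qquad a_k=\E|\sin\gamma_1\sin\gamma_k|.
\end{equation}
Our main result is the following.

\begin{Theorem}\label{thm1}
If $n\to\infty$ and $p/n\to x\in(0,1)$, then
$$\lim\frac1n\log\E\, b_p(M)=\max\{H(x),\sigma(x)\},\qquad
\liminf\frac1n\log\E\, b_p(R)\ge\sigma(x).$$
Moreover, $\lim(\E\, b(M))^{1/n}=\rho$ and $\liminf(\E\, b(R))^{1/n}\ge\rho$.
\end{Theorem}

Each of the two terms in the maximum dominates in some range of degrees.

\begin{Theorem}\label{thm2}
(a) There is $x_0>0$ such that $\big|\E\, b_p(M)-\binom{n-2}{p}\big|\le e^{-n}$ for all large $n$ and all $p\le x_0n$.

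(b) The function $\sigma$ is finite and concave, and $\sigma(1-x)=\sigma(x)$. For every $\mu$ one has $\sigma(1/2)=\log\rho$ and $\rho>2$.

(c) There are two laws $\mu$ with different values of $\rho$.
\end{Theorem}

Hence the growth rate is not an analytic function of $x$. In low degrees the law of Farber and Kappeler persists. Near the middle degree it fails for every $\mu$, and the law which replaces it is not universal.

A large expectation might be caused by rare values of the parameters. The next theorem shows that the excess of homology occurs on an open set of parameters which contains those of the cycloalkanes.

\begin{Theorem}\label{thm3}
There is $\varepsilon>0$ such that for all large $n$, whenever $|l_i-1|<\varepsilon$ and $|\alpha_i-\alpha_*|<\varepsilon$ for all $i$, one has $b(R)\ge 2.2^n$ and $b(M)\ge 2.2^n$.
\end{Theorem}

For comparison, $b(T)=2^{n-2}$, and no planar polygon space has total Betti number above $2^{n-1}$, see \cite{FS}. When $R$ is smooth, Theorem \ref{thm3} gives at least $2.2^n$ critical points for any nondegenerate energy function of the molecule.

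The upper bound in Theorem \ref{thm1} comes from counting critical points. These are chains of planar pieces joined at folds, as found in \cite{BS}, and for our measure they form a renewal process like that of a pinning model \cite{G}. The main difficulty is the lower bound, since almost all these critical points cancel in $T$. We show that, on the exponential scale, they do not cancel in $M$ or $R$. For this we insert into the chain one segment of bounded length whose height function has a very shallow dip. It turns each critical point of the rest of the chain into a pair of linked spheres. The principle that uniformly isolated critical points give persistent homology classes is familiar from barcode entropy \cite{CGG}. Exponential rates of Betti numbers for long chains were considered in a different setting in \cite{BG}.

For $R$ we prove lower bounds only; we do not know whether $\E\, b(R)$ has growth rate exactly $\rho$. The growth rate of the typical value of $b(M)$, as opposed to its expectation, also remains open.

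\section{Reduction of the problem}

In this section we bound the Betti numbers from above by numbers of critical points, and from below by numbers of linked spheres.

Let $V:T\to\R^3$ be the vector $\sum l_iu_i$, written in an orthonormal frame attached to the first two edges. Put
$$X=T\times S^2,\qquad f(u,e)=\langle e,V(u)\rangle .$$
Then $\dim X=n$. Equivalently, one may fix $e$ as the vertical direction. Then $X$ is the space of chains starting at the origin, modulo rotations about the {\it axis} $\R e$, and $f$ is the height of the last vertex.

Critical points of $f$ with $f>0$ and index $j+2$ correspond to critical points of $|V|$ on $T-M$ of index $j$. Let $c^\pm(j)$ be the number of critical points of index $j$ with $\pm f>0$. The involution $e\mapsto-e$ gives $c^+(j)=c^-(n-j)$.

\begin{Proposition}\label{upper}
If $f$ is a Morse function and $0$ is a regular value of $f$, then
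\begin{align*}
\Big|b_p(M)-\tbinom{n-2}{p}\Big|&\le c^+(p+2)+c^+(p+3),\\
\Big|b_p(M)-\tbinom{n-2}{p+3}\Big|&\le c^-(p+2)+c^-(p+3).
\end{align*}
\end{Proposition}

\begin{proof}
A unit vector orthogonal to the image of $dV$ at a point of $M$ would give a critical point with $f=0$. So $0$ is a regular value of $V$, and $M$ is a closed orientable manifold of dimension $n-5$. Morse theory for $|V|$ gives $\dim H_j(T,M)\le c^+(j+2)$, which implies the first inequality. The second follows from it because $b_p(M)=b_{n-5-p}(M)$.
\end{proof}

Let $\Phi$ be a continuous function on a manifold $Y$, and let $D^j$ denote the closed unit disc. A {\it linked box of degree $j$} is a topological embedding $[0,3]\times D^j\times D^{j'}\to Y$, where $j+j'+1=\dim Y$, such that the discs
$$B^-=[0,2]\times D^j\times 0,\qquad B^+=[1,3]\times0\times D^{j'}$$
satisfy $\Phi<0$ on $\partial B^-$ and $\Phi>0$ on $\partial B^+$.

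The next statement uses the standard device of replacing a system of equations by one function of the variables and the multipliers, cf.\ \cite{A}.

\begin{Proposition}\label{link}
Let $F:T\to\R^d$ be real analytic, $Z=F^{-1}(0)$, $Y=T\times S^{d-1}$ and $\Phi(u,e)=\langle e,F(u)\rangle$. If $\Phi$ has $N$ disjoint linked boxes of degree $j\geq 1$, then $b_{n-3-j}(Z)\ge N$.
\end{Proposition}

\begin{proof}
In each box $B^-$ meets $\partial B^+$ only at $(1,0,0)$, and transversally. Suppose that $\sum m_i\partial B_i^-=\partial C$ for a chain $C$ in $\{\Phi<0\}$. The cycle $\sum m_iB_i^--C$ has intersection number $\pm m_i$ with $\partial B_i^+$. As $\partial B_i^+$ bounds in $Y$, we get $m_i=0$. So the $N$ spheres $\partial B_i^-$ are independent in $H_j(\{\Phi<0\})$, and they vanish in $H_j(Y)$.

The projection $\{\Phi<0\}\to T-Z$ is a bundle of open hemispheres, hence a homotopy equivalence. Therefore the kernel of $H_j(T-Z)\to H_j(T)$ has dimension at least $N$. This kernel is a quotient of $H_{j+1}(T,T-Z)\cong H^{n-3-j}(Z)$.
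\end{proof}

For $Z=M$ we take $F=V$ and $\Phi=f$. For $Z=R$ we take $F=(V,g)$, where $g=\langle u_n,u_1\rangle-\cos\alpha_n$. On the open subset $X\times\R$ of $T\times S^3$ the function $\Phi$ then has the sign of
\begin{equation}\label{lagr}
f+\lambda g,\qquad \lambda\in\R .
\end{equation}

\section{Planar pieces and folds}

In this section we describe the critical points of $f$ and count them. The description and the index formula go back to \cite{BS}; we derive them in the form we need.

A {\it block} is a set of $k\ge2$ consecutive edges. It has its own space $X_k=T^{k-2}\times S^2$ and its own height function, again denoted by $f$. For a point of $X_k$ let $\phi,\phi'\in[0,\pi]$ be the angles from $e$ to the first and the last edge. We call them the {\it end angles}. Two angles $\phi',\phi$ are {\it compatible} across $\alpha$ if
\begin{equation}\label{comp}
|\cos\alpha-\cos\phi\cos\phi'|<\sin\phi\sin\phi',
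\end{equation}
that is, if $|\phi-\phi'|<\alpha<\min(\phi+\phi',2\pi-\phi-\phi')$. The {\it azimuth} from one edge to another is the oriented angle between their horizontal projections.

\begin{lemma}\label{split}
Divide a chain into $r$ blocks. Consider the restriction map $X\to X_{k_1}\times\dots\times X_{k_r}$ over the open set where the two end angles at each joint are compatible. There it is a trivial smooth covering with $2^{r-1}$ sheets, and $f$ is the sum of the height functions of the blocks.
\end{lemma}

\begin{proof}
To assemble the blocks one must choose the azimuth $\psi$ between the two edges at each joint. The condition on it is $\cos\alpha=\cos\phi\cos\phi'+\sin\phi\sin\phi'\cos\psi$. By (\ref{comp}) there is one solution in $(0,\pi)$ and one in $(-\pi,0)$, both smooth.
\end{proof}

A {\it piece} is a point of $X_k$ given by a planar chain whose chord is nonzero and parallel to $e$. For a piece we use the notation $\gamma_j,\theta_j,y_j,h,q$ of (\ref{hq}), with $\theta_j=\gamma_{j+1}-\gamma_j=\pm\alpha_j$.

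\begin{lemma}\label{hess}
Suppose that no edge of a piece is parallel to the axis and no inner vertex lies on the axis. Then the piece is a nondegenerate critical point of $f$, of height $h$ and index $q$.
\end{lemma}

\begin{proof}
Write a nearby chain as $u_j=\cos\tilde\gamma_j\,e+\sin\tilde\gamma_j\,e_j$, where the $e_j$ are horizontal unit vectors close to each other. Let $t_j$ be the angle from $e_j$ to $e_{j+1}$, and put $\tilde\theta_j=\tilde\gamma_{j+1}-\tilde\gamma_j$. The constraints read
\begin{equation}\label{constr}
\cos\tilde\theta_j-\cos\theta_j=\sin\tilde\gamma_j\sin\tilde\gamma_{j+1}\,(1-\cos t_j).
\end{equation}
So $t_0=\tilde\gamma_1-\gamma_1,t_1,\dots,t_{k-1}$ are local coordinates, and
$$\tilde\theta_j-\theta_j=-\frac{\sin\gamma_j\sin\gamma_{j+1}}{2\sin\theta_j}\,t_j^2+O(|t|^3).$$
At the piece, the derivative of $f=\sum l_i\cos\tilde\gamma_i$ with respect to $\tilde\theta_j$ is $-\sum_{i>j}l_i\sin\gamma_i=y_j$. Hence
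$$f=h-\frac h2\,t_0^2-\sum_{j=1}^{k-1}\frac{y_j\sin\gamma_j\sin\gamma_{j+1}}{2\sin\theta_j}\,t_j^2+O(|t|^3).\qedhere$$
\end{proof}

We need one piece to which this lemma does not apply. For three edges, $|V|^2$ is a nonconstant affine function of the cosine of the dihedral angle. It has a nondegenerate minimum at the planar chain with both turns in the same direction. If its chord is nonzero, this chain gives two nondegenerate {\it cis pieces}: an upward one of index $2$ and a downward one of index $1$. For the cycloalkane parameters the upward one has height $5/3$, and both its end angles equal $\alpha_*$.

Call the parameters {\it generic} if the following conditions hold for all planar positions of all subchains.
\begin{enumerate}
\item[(G1)] In a block, no edge is parallel to the chord and no inner vertex lies on the line of the chord. In particular the chord is nonzero.
\item[(G2)] If two subchains meet at the $j$-th vertex, and their edges at that vertex make angles $\phi',\phi$ with their own chords, then $\alpha_j\not\equiv\pm\phi\pm\phi'\pmod\pi$. Here single edges are allowed as subchains.
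\item[(G3)] No signed sum of the chord lengths of consecutive blocks vanishes.
\end{enumerate}
These conditions define an open set of probability one. Indeed, for fixed lengths, (G1) and (G3) require that finitely many nonzero analytic functions of the angles do not vanish. In (G2) the angle $\alpha_j$ is independent of $\phi$ and $\phi'$.

\begin{Proposition}\label{crit}
For generic parameters $f$ is a Morse function and $0$ is a regular value. Each critical point is obtained in exactly one way as follows: divide the chain into blocks, choose a piece for each block so that the end angles at the joints are compatible, and choose a sheet of the covering of Lemma \ref{split}. Its height and index are the sums of those of the pieces.
\end{Proposition}

\begin{proof}
Rotating the whole chain shows that at a critical point the last vertex lies on the axis. Rotating the part after the $j$-th edge about this edge then shows that every edge is coplanar with the axis. Cut the chain at all inner vertices lying on the axis; these are the {\it folds}. At any other inner vertex, both edges lie in the plane spanned by that vertex and the axis. So the parts are planar, with their ends on the axis.

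At each fold the non-strict form of (\ref{comp}) holds, and (G2) makes it strict. In particular no part is a single edge. By (G1) the parts are pieces as in Lemma \ref{hess}. Lemma \ref{split} and (G3) now give all the assertions.
\end{proof}

A generic block has $2^{k-1}$ pieces: there are $2^{k-2}$ planar shapes up to reflection, and two directions of $e$. It follows that $f$ has at most $4^n$ critical points.

Let $\pi_k$ be the law of $(q,h)$ for the random planar chain with $k$ edges, weighted by $2^k|\sin\gamma_1\sin\gamma_k|$. Its Laplace transform is $w_k(s,t)$. Define measures on $\Z\times\R$ by
$$U_n=\sum_{r\geq 1}\ \sum_{k_1+\dots+k_r=n,\ k_i\ge2}\pi_{k_1}*\dots*\pi_{k_r}.$$

\begin{Proposition}\label{renew}
For every Borel set $A\subset\Z\times\R$,
$$U_n(A)=2\,\E\sum_c\sin\phi(c)\sin\phi'(c),$$
where $c$ runs over the critical points of $f$ with $(\ind c,f(c))\in A$.
\end{Proposition}

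\begin{proof}
The expectation of a sum over the pieces of a block is $2^{k-1}$ times the corresponding expectation for the random planar chain. Different blocks and the angles at the joints are independent. By (\ref{comp}), given the pieces, a joint is compatible with probability $\sin\phi'\sin\phi$. Each joint contributes two sheets. Multiplying these factors and using Proposition \ref{crit} gives the formula.
\end{proof}

\begin{lemma}\label{extend}
Let $0<\beta\le\pi/6$. View the random planar chain with $k+2$ edges as the chain with $k\geq 2$ edges extended at both ends. Given the shorter chain, the following has probability at least $c\beta^4$, where $c>0$ depends only on $\mu$. Both new edges make angles at most $2\beta$ with the old chord, and the sines of their angles with the new chord are at least $\frac14\sin\beta$.
\end{lemma}

\begin{proof}
Require that both new lengths are at least $1/2$, and that the oriented angles from the old chord to the new edges lie in $[\beta,2\beta]$ and $[-2\beta,-\beta]$ respectively. An arc of length $\beta$ has probability at least a constant times $\beta^2$. If the old chord has length $D$, the new one has length at most $D+2$. Its component normal to either new edge is at least $(D+\frac12)\sin\beta$.
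\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Lemma \ref{extend} with $\beta=\pi/6$ shows that the numbers $a_k\le1$ are bounded away from zero for $k\ge4$. So (\ref{rho}) has a unique positive solution, $\rho>2$, and $\Lambda(0,0)=\log\rho$.

The function $\Lambda$ is finite, and it is convex by H\"older's inequality. Reversing $e$ replaces $(q,h)$ by $(k-q,-h)$. Hence $\Lambda(s,t)-s/2$ is an even convex function. This gives $\sigma(1/2)=\Lambda(0,0)$ and $\sigma(1-x)=\sigma(x)$. As an infimum of affine functions, $\sigma$ is concave.

The support of $\pi_2$ contains $(2,0)$, $(2,2)$, $(0,0)$ and $(0,-2)$. The point $(2x,0)$ is interior to their convex hull, so
\begin{equation}\label{coerc}
w_2(s,t)e^{-2sx}\to\infty\quad\text{as }|s|+|t|\to\infty .
\end{equation}
Since $e^{2\Lambda}\ge w_2$, we obtain $\sigma(x)>-\infty$.
\end{proof}

\section{Strings of boxes}

In this section we convert critical points into linked boxes. No randomness is involved.

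Let $c\in X_k$ be a nondegenerate critical point of index $j$. A {\it box of depth $\delta$} at $c$ is an embedding $D^j\times D^{k-j}\to X_k$, centred at $c$, on which
$$f=f(c)-\delta|\xi|^2+\delta|\eta|^2,\qquad (\xi,\eta)\in D^j\times D^{k-j}.$$
By the Morse lemma such boxes exist for all small $\delta$ and shrink to $c$ as $\delta\to0$. Both statements hold uniformly over compact families of parameters and nondegenerate critical points.

By Lemma \ref{split}, a product of boxes of depth $\delta$ with compatible joints lifts to $X$, and $f$ is a sum of the above expressions on it. The depth does not deteriorate as the number of factors grows. To turn such a product into a linked box we need one more factor, on which $f$ oscillates by less than $\delta$.

\begin{lemma}\label{dip}
Let $l_i=1$ and $\alpha_i=\alpha_*$. For every $\delta>0$ there exist $k$, $h_1\in\R$, $\kappa>0$ and a linked box in $X_k$ for the function $f-h_1$ such that
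\begin{align*}
&f-h_1\le-2\kappa\ \text{ on }\partial B^-, && f-h_1\le\delta-2\kappa\ \text{ on }B^-,\\
&f-h_1\ge2\kappa\ \text{ on }\partial B^+, && f-h_1\ge2\kappa-\delta\ \text{ on }B^+ .
\end{align*}
On this box $\phi$ is within $1^\circ$ of $\alpha_*/2$, and $\phi'$ is within $1^\circ$ of $3\alpha_*/2$.
\end{lemma}

\begin{proof}
Let $m$ be large and $k=2m+9$. Consider the planar chain whose edges make the following multiples of $\alpha_*/2$ with a reference line:
$$1,\,-1,\,1,\,3,\,1,\ (-1,\,1)^m,\ -1,\,-3,\,-1,\,-3 .$$
Here the exponent denotes repetition. We have $\sin(\alpha_*/2)=1/\sqrt3$ and $\sin(3\alpha_*/2)=\frac53\sin(\alpha_*/2)$. So, in units of $1/\sqrt3$, the vertices $v_1,\dots,v_k$ have the following signed distances from the reference line through $v_0$:
$$1,\ 0,\ 1,\ \tfrac83,\ \tfrac{11}3,\ \big(\tfrac83,\ \tfrac{11}3\big)^m,\ \tfrac83,\ 1,\ 0,\ -\tfrac53 .$$
The chord has length of order $k$ and slope $O(1/k)$. Taking $e$ along the chord we get a piece in which $|\sin\gamma_j|\ge1/2$ for all $j$, and $y_j\ge1/2$ for all $j<k$ except $j=2$. The chord of the first two edges is parallel to the reference line. The chord of the remaining edges makes an angle $-\beta$ with it, where $\beta>0$ is of order $1/k$. Denote the lengths of these two chords by $D_1$ and $D_2$.

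Let $\epsilon_j$ be the sign of $-\sin\gamma_j\sin\gamma_{j+1}\sin\theta_j$. Note that $\epsilon_2=+1$. For small $s=(s_1,\dots,s_{k-1})$ and $\omega$, take the planar chain with turning angles $\tilde\theta_j=\theta_j+\epsilon_j|s_j|$ whose chord makes the angle $\omega$ with $e$. Let $\tilde\gamma_j$ be the directions of its edges and $D(s)$ the length of its chord. By the choice of $\epsilon_j$, equation (\ref{constr}) has a small solution $t_j$ with the sign of $s_j$. This defines a point of $X_k$, at which
$$f=D(s)\cos\omega .$$
We use this construction on the region
$$-2\beta\le s_2\le\beta,\qquad \sum_{j\ne2}|s_j|\le2k^{-3/2},\qquad|\omega|\le k^{-5/4}.$$
Here $\tilde\gamma_j-\gamma_j=O(1/k)$ uniformly in $j$. So for large $k$ the map to $X_k$ is well defined, continuous and injective, and the end angles are as stated.

Hold the third edge of the planar chain fixed. On our region every vertex then moves by $O(k^{-1/2})$, and the distances of the vertices from the line of the chord change by $o(1)$. The derivative of $D$ with respect to $\tilde\theta_j$ is the signed distance of the $j$-th vertex from that line. Hence for $j\neq2$ the derivative of $D$ with respect to $|s_j|$ has the sign $\epsilon_j$ and absolute value at least $1/3$.

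Let $J_\pm=\{j\ne2;\ \epsilon_j=\pm1\}$, and consider the discs
$$D^-=\Big\{\sum_{J_-}|s_j|\le k^{-3/2},\ |\omega|\le k^{-5/4}\Big\},\qquad
D^+=\Big\{\sum_{J_+}|s_j|\le k^{-3/2}\Big\}.$$
When all the coordinates except $s_2$ vanish, $f$ equals
$$G(s_2)=\big|D_1+D_2\,e^{i(|s_2|-\beta)}\big| .$$
For fixed $s_2$ we have $f\le G(s_2)$ on $D^-\times0$ and $f\ge G(s_2)$ on $0\times D^+$. On the boundaries of these discs the inequalities hold with a margin $ck^{-3/2}$, where $c>0$ is independent of $k$.

On $[-2\beta,\beta]$ the function $G$ attains its minimum at $-2\beta$ and $0$, and its maximum at $-\beta$ and $\beta$. Let $h_1$ be the mean of these two values and $4\kappa$ their difference. Then $0<4\kappa\le D_1\beta^2/2=O(k^{-2})$. For large $k$ this is smaller than both $\delta$ and $ck^{-3/2}$. Identifying $[-2\beta,\beta]$ affinely with $[0,3]$, we obtain the required box $[0,3]\times D^-\times D^+$.
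\end{proof}

To close a ring we must also adjust the azimuth between its two ends without changing the height. This is the purpose of the next lemma.

\begin{lemma}\label{circle}
Let $l_i=1$ and $\alpha_i=\alpha_*$. For all small $\delta$ there is a smooth embedding $S^1\times D^4\times D^2\to X_7$ on which $f=\frac{13}{3}-\delta|\xi|^2+\delta|\eta|^2$. Its image shrinks to a fixed circle $S^1\times0\times0$ as $\delta\to0$. Along this circle both end angles equal $\alpha_*$, and the azimuth from the first edge to the last is $\psi+{\rm const}$, where $\psi\in S^1$.
\end{lemma}

\begin{proof}
Take an upward cis piece, then an edge pointing along $e$, then another upward cis piece. This is possible because the end angles of the cis pieces equal $\alpha_*$. Rotating the second piece about the fourth edge by $\psi$ gives the circle.

Let $V_1,V_2$ be the chords of the first and last three edges, and put $D=5/3$. Let $\tau_1,\tau_2$ be the deviations of the dihedral angles at the edges $2$ and $6$. Let $\xi_1$ be the component of $V_1$ normal to $u_3,u_4$, and $\xi_2$ the component of $V_2$ normal to $u_4,u_5$. The chords are not parallel to $u_3$ and $u_5$ respectively. So $\xi_1,\xi_2$ can replace the dihedral angles at the edges $3$ and $5$ as coordinates.

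To first order, changing these four dihedral angles moves each $V_i$ only in the normal direction just chosen. Also $|V_i|=D+c\tau_i^2+\dots$ with $c>0$. Therefore, for a suitable origin of $\psi$ and up to third order terms,
$$|V|=2D+1+c(\tau_1^2+\tau_2^2)-\frac{\xi_1^2+\xi_2^2}{2D}+\frac{\xi_1^2+2\xi_1\xi_2\cos\psi+\xi_2^2}{2(2D+1)} .$$
The part involving $\xi_1,\xi_2$ is negative definite for every $\psi$, since $2/(2D+1)<1/D$. Tilting $e$ away from $V$ gives two more negative directions for $f$. The positive and negative subspaces are given by coordinates defined along the whole circle. The Morse lemma with the parameter $\psi$ completes the proof.
\end{proof}

Suppose that the edges $k_0+1,\dots,n$ are divided into blocks and a box of depth $\delta$ is chosen for each block. We call this a {\it string of depth $\delta$} if two conditions hold:
\begin{itemize}
\item at each joint the end angles are compatible for all points of the two boxes;
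\item $\phi\in(60^\circ,120^\circ)$ on the first box, and $\phi'\in(60^\circ,120^\circ)$ on the last.
\end{itemize}
The {\it index} and {\it height} of a string are the sums of those of the centres of its boxes. Two strings are {\it disjoint} if they have a common block in which their boxes are disjoint. Note that any two angles in $(60^\circ,120^\circ)$ are compatible across any angle close to $\alpha_*\approx70.53^\circ$.

\begin{Proposition}\label{strings}
Let $Z$ be $M$ or $R$. For every small $\delta>0$ there exist integers $k_0,q_0$ and real numbers $h_0$, $\kappa>0$, $\varepsilon_0>0$, independent of $n$, with the following property. Assume that $l_1,\dots,l_{k_0}$ are within $\varepsilon_0$ of $1$, and that $\alpha_1,\dots,\alpha_{k_0},\alpha_n$ are within $\varepsilon_0$ of $\alpha_*$. If there are $N$ pairwise disjoint strings of depth $\delta$ and index $Q$, with heights within $\kappa$ of $-h_0$, then $b_{n-q_0-Q}(Z)\ge N$.
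\end{Proposition}

\begin{proof}
Let first $Z=M$. Use the block and the box of Lemma \ref{dip} for the first $k_0$ edges, and put $h_0=h_1$. We keep the same subset of $T^{k_0-2}\times S^2$ when the parameters vary. For small $\varepsilon_0$ the function $f$ changes on it by less than $\kappa$, and the end angles change by less than $1^\circ$.

Multiply this box by the boxes of a string, and lift the product to $X$ by Lemma \ref{split}. Let $\Delta^-$ be the product of the $\xi$-discs of the string, and $\Delta^+$ the product of its $\eta$-discs. The perturbation of the parameters and the mismatch of the heights contribute less than $2\kappa$ to $f$ in absolute value. So on $\partial B^-\times\Delta^-$ we have $f<-2\kappa+2\kappa=0$. On $B^-\times\partial\Delta^-$ at least one $\xi$ has norm $1$, and so $f<(\delta-2\kappa)-\delta+2\kappa=0$. In the same way $f>0$ on $\partial(B^+\times\Delta^+)$.

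Thus each string gives a linked box, whose degree is $Q$ plus a constant. Disjoint strings give disjoint boxes, and Proposition \ref{link} applies.

Now let $Z=R$. Form the first $k_0$ edges from four blocks, carrying in turn
\begin{itemize}
\item a box of depth $\delta$ at the upward cis piece;
\item the neighbourhood of the circle from Lemma \ref{circle};
\item another box at the upward cis piece;
\item the box of Lemma \ref{dip}.
\end{itemize}
For small $\delta$ and $\varepsilon_0$ all the joints are compatible. Put $h_0=h_1+23/3$. Again the total change of $f$ on these sets under a change of parameters is less than $\kappa$ if $\varepsilon_0$ is small.

Multiply by a string and lift to $X$. The end angles $\phi,\phi'$ of the whole chain do not depend on $\psi$. Let $\Psi$ be the azimuth from the first edge of the whole chain to the last. Up to terms independent of $\psi$, it is the azimuth from the third edge to the eleventh. Along the circle of Lemma \ref{circle} this is $\psi+{\rm const}$. Hence, for small $\delta$ and $\varepsilon_0$ and any fixed values of the other coordinates, $\psi\mapsto\Psi$ is a diffeomorphism of the circle. We have
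$$g=\cos\phi\cos\phi'+\sin\phi\sin\phi'\cos\Psi-\cos\alpha_n ,$$
and $\phi',\phi$ are compatible across $\alpha_n$. So on the part $0<\Psi<\pi$ we can use $g$ as a coordinate in place of $\psi$. By compactness its range contains a fixed interval $[-g_0,g_0]$.

Now add the multiplier $\lambda$ of (\ref{lagr}). For $\xi,\eta\in[-1,1]$ put
$$g=\tfrac12g_0(\xi+\eta),\qquad \lambda=2\delta g_0^{-1}(\eta-\xi).$$
Then $\lambda g=-\delta\xi^2+\delta\eta^2$. So $f+\lambda g$ has exactly the form considered in the first part of the proof, with some additional boxes of depth $\delta$. The same inequalities give linked boxes in $X\times\R$, and Proposition \ref{link} applies.
\end{proof}

\section{Proof of Theorem \ref{thm1}: the upper bound}

Fix $s,t$ and write $\Lambda=\Lambda(s,t)$. Let $\hat U_n$ be the Laplace transform of $U_n$ at $(s,t)$, with $\hat U_0=1$. We have $\hat U_n=\sum_kw_k\hat U_{n-k}$ and $\sum_kw_ke^{-\Lambda k}\le1$. By induction,
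\begin{equation}\label{Ubound}
w_n\le\hat U_n\le e^{\Lambda n}.
\end{equation}
Proposition \ref{renew} counts critical points with the weight $\sin\phi\sin\phi'$. We have to remove this weight.

\begin{lemma}\label{free}
The numbers $A_k=2^k\,\E\, e^{sq+th}$ satisfy $A_k\le e^{(\Lambda+o(1))k}$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Call a planar chain {\it thin} if $\min(|y_j|,|\sin\gamma_j|)\le1/k$ for more than $\epsilon k$ indices $j$. We claim that the probability of this event decays faster than any exponential.

Place the initial vertex at the origin and fix the direction of the first edge. Choose $O(k^2)$ lines through the origin so that every such line is within an angle $k^{-2}$ of one of them. A thin chain satisfies the same condition, with $2/k$ in place of $1/k$, relative to one of the chosen lines. Fix this line. Given the first $j-1\ge1$ edges, the direction of the $j$-th edge has density at most $1/4$. So the index $j$ satisfies the condition with conditional probability at most
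$$p_k=\mu\big((0,k^{-1/2}]\big)+O(k^{-1/4}).$$
The probability of being thin is therefore at most $O(k^2)\,2^kp_k^{\epsilon k-1}$, and $p_k\to0$. This proves the claim.

Extend a chain which is not thin by Lemma \ref{extend} with $\beta=k^{-3}$, using the same coin for the direction of $e$. The old $\gamma_j$ change by $O(k^{-3})$ and the old $y_j$ by $O(k^{-2})$. Hence $q$ changes by at most $2\epsilon k+2$, and $h$ by at most $2$. It follows that
$$w_{k+2}\ge c\,k^{-18}e^{-2\epsilon|s|k}\,2^k\,\E\big(e^{sq+th}\,{\bf 1}_{\text{not thin}}\big)$$
for large $k$, with $c>0$ independent of $k$. Since $0\le q\le k$ and $|h|\le k$, thin chains contribute a superexponentially small amount to $A_k$. Now use (\ref{Ubound}) and let $\epsilon\to0$.
\end{proof}

Separate the first and the last piece of a critical point. Arguing as in Proposition \ref{renew}, and bounding the sines of their end angles by $1$, we get
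\begin{equation}\label{Cbound}
\E\sum_ce^{s\ind c+tf(c)}\le A_n+\sum_{j,k\ge2}A_j\,\hat U_{n-j-k}\,A_k\le e^{(\Lambda+o(1))n}.
\end{equation}

Given $x$ and $\epsilon>0$, choose $(s,t)$ with $\Lambda(s,t)-sx<\sigma(x)+\epsilon$. If $t\ge0$, then (\ref{Cbound}) gives $\E\, c^+(j)\le e^{(\Lambda+o(1))n-sj}$. If $t\le0$, the same bound holds for $c^-(j)$. By Proposition \ref{upper}, for $p'=p$ or $p'=p+3$ and large $n$,
\begin{equation}\label{close}
\Big|\E\, b_p(M)-\tbinom{n-2}{p'}\Big|\le e^{(\sigma(x)+2\epsilon)n}.
\end{equation}
This proves that $\limsup\frac1n\log\E\, b_p(M)\le\max\{H(x),\sigma(x)\}$. It also proves that the limit equals $H(x)$ when $\sigma(x)<H(x)$. Taking $s=t=0$ and summing over $p$, we find $\E\, b(M)\le2^{n-2}+\rho^{n+o(n)}$.

\section{Proof of Theorem \ref{thm1}: the lower bound}

Let $Z$ be $M$ or $R$. It remains to prove that
\begin{equation}\label{goal}
\liminf\frac1n\log\E\, b_p(Z)\ge\sigma(x).
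\end{equation}
The statements on total Betti numbers then follow by taking $x=1/2$. As $\sigma$ is symmetric, we may assume instead that $p/n\to1-x$. Fix $y<\sigma(x)$ and a small $\epsilon>0$.

\begin{lemma}\label{block}
There are integers $m\ge2$ and $j$ such that $|j-xm|\le\epsilon m$ and
$$U_m\big(\{j\}\times[-\epsilon m,\epsilon m]\big)>8e^{ym}.$$
\end{lemma}

\begin{proof}
We use Cram\'er's change of measure. Put
$$G_K(s,t)=\sum_{k=2}^Kw_k(s,t)e^{-(y+sx)k}.$$
Since $y+sx<\Lambda(s,t)$, we have $G_\infty>1$ everywhere. By (\ref{coerc}) the sets $\{G_K\le1\}$ are compact. They decrease and have empty intersection. So for some $K$ the function $G_K$ attains a minimum $G>1$, say at $(s,t)$.

Consider the probability measure $G^{-1}e^{-yk}e^{s(q-xk)+th}\,d\pi_k(q,h)$ on triples $(k,q,h)$ with $k\le K$. As $(s,t)$ is a critical point of $G_K$, the variables $q-xk$ and $h$ have mean zero. Choose $0<\epsilon'\le\epsilon$ with $G'=Ge^{-\epsilon'(|s|+|t|)}>1$. For $r$ independent copies and large $r$, the sums of both variables lie in $[-\epsilon'r,\epsilon'r]$ with probability at least $1/2$. Undoing the change of measure, we obtain
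$$\sum_{m=2r}^{Kr}\ \sum_{|j-xm|\le\epsilon m}e^{-ym}\,U_m\big(\{j\}\times[-\epsilon m,\epsilon m]\big)\ge\tfrac12(G')^r .$$
The sum has $O(r^2)$ terms, so one of them exceeds $8$ when $r$ is large.
\end{proof}

For a block with $m$ edges, call a critical point {\it selected} if it has index $j$ and height in $[-\epsilon m,\epsilon m]$, and the parameters of the block lie in a fixed compact set of generic parameters. By Proposition \ref{renew} this set can be chosen so that
\begin{equation}\label{sel}
\E\sum_{c\text{ selected}}\sin\phi(c)\sin\phi'(c)\ge2e^{ym}.
\end{equation}

We shall use two other kinds of blocks. The first are cis pieces, upward or downward, with parameters in a small compact neighbourhood of those of the cycloalkane.

The second kind have two edges. Put $d=\frac12\min(x,1-x)$ and require both lengths to lie in $[1-d/2,1]$. Given the lengths $l,l'$, the chord length $D$ has density $D/(2ll')\ge d/2$ on $[d,1+d]$. We use the upward piece, of index $2$, with height in $1-x+[-d,d]$. We also use the downward piece, of index $0$, with height in $-x+[-d,d]$. The sines of their end angles are bounded below by a positive constant depending only on $x$.

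Call a joint between two critical points {\it good} if
$$|\cos\alpha-\cos\phi\cos\phi'|\le\tfrac12\sin\phi\sin\phi' .$$
Given the blocks, this has probability $\frac12\sin\phi\sin\phi'$. By compactness we can fix $\delta>0$, small enough for Proposition \ref{strings}, with the following properties:
\begin{itemize}
\item all the critical points above have boxes of depth $\delta$;
\item distinct selected points of a block have disjoint boxes;
\item at a good joint the end angles are compatible throughout the two boxes;
\item the end angles on the cis boxes lie in $(60^\circ,120^\circ)$.
\end{itemize}
Take $k_0,q_0,h_0,\kappa,\varepsilon_0$ from Proposition \ref{strings}. Its assumption on the parameters holds with a positive probability independent of $n$, and it involves none of the parameters used below.

We construct strings of index $Q=n-q_0-p=xn+o(n)$. Put $r=\lfloor(1-\sqrt\epsilon)n/m\rfloor$. A string will consist of an upward cis block, $r$ blocks with $m$ edges, at most two further cis blocks, $a$ upward and $a'$ downward blocks with two edges, and a final upward cis block.

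Modulo $2$, the number of edges and the index of a cis piece are $(1,0)$ or $(1,1)$. So the further cis blocks can be chosen to fix both parities. The requirements that the string has $n-k_0$ edges and index $Q$ then determine integers $a,a'$. For large $n$,
$$2a=x\sqrt\epsilon\,n+O(\epsilon n),\qquad 2a'=(1-x)\sqrt\epsilon\,n+O(\epsilon n),$$
with absolute implied constants. Both are positive when $\epsilon$ is small.

By (\ref{sel}) and independence, the expected number of sequences of selected points in the $r$ blocks, with good joints between them, is at least $e^{ymr}$. Fix such a sequence and the cis blocks. Their total height is $O(\epsilon n)$, and also $a(1-x)-a'x=O(\epsilon n)$. So the string has height within $\kappa$ of $-h_0$ provided that the deviations of the heights of the two-edge blocks from $1-x$ and $-x$ add up, within $\kappa$, to a prescribed number $S=O(\epsilon n)$. For small $\epsilon$ we have $|S|\le d(a+a')/4$.

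Choose these deviations one after another. Require each of them except the last to have absolute value in $[d/2,d]$ and the sign of the part of $S$ still missing. The missing part then enters $[-d,d]$ before the last step and stays there. For the last deviation an interval of length at least $\min(\kappa,d)$ is available.

Hence the conditional probability that all the remaining blocks are as required, and all the remaining joints are good, is at least $c_1c_2^{\,a+a'}$. Here $c_1>0$ is independent of $n$ and of the sequence, and $c_2\in(0,1)$ depends only on $x$ and $\mu$.

Different sequences give disjoint strings. By Proposition \ref{strings} and linearity of expectation,
$$\liminf\frac1n\log\E\, b_p(Z)\ge(1-\sqrt\epsilon)\,y+\sqrt\epsilon\,\log c_2 .$$
Letting $\epsilon\to0$ and $y\to\sigma(x)$ proves (\ref{goal}), and with it Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}

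Part (b) was proved in \S3. For part (a) we show that critical points of small index have negative height.

\begin{lemma}\label{low}
Let the parameters be generic, with all $l_j\le1$, and let $c$ be a critical point. There is a set $E\subset\{1,\dots,n\}$, containing $1$ and $n$, such that
$$\sum_{j\in E}\sin\alpha_j\le11(\ind c+1),\qquad f(c)\le|E|-\frac12\sum_{j\notin E}d_j,$$
where $d_j=l_j\min(\sin\alpha_{j-1},\sin\alpha_j)$.
\end{lemma}

\begin{proof}
The line of the $j$-th edge meets the axis in a point $P_j=\zeta_je$. At a fold $\zeta_{j+1}=\zeta_j$. Inside a piece
$$\zeta_{j+1}-\zeta_j=\frac{y_j\sin\theta_j}{\sin\gamma_j\sin\gamma_{j+1}}.$$
By (\ref{hq}), at most $\ind c$ indices satisfy $\zeta_{j+1}>\zeta_j$. Cutting there divides the chain into at most $\ind c+1$ runs, on each of which $\zeta_j$ does not increase.

In a run, let $i\le i'$ be the first and the last edge which meet the axis as closed segments, if there are any. Put all edges of the run into $E$ except those with $i<j<i'$. For the latter, let $v_{j-1},v_j$ be the ends of the edge. Then
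$$\zeta_{j-1}-\zeta_j\ge|v_{j-1}-P_j|\sin\alpha_{j-1},\qquad \zeta_j-\zeta_{j+1}\ge|v_j-P_j|\sin\alpha_j .$$
Thus $\zeta_{j-1}-\zeta_{j+1}\ge d_j$. Consequently the part of the chain from $P_i$ to $P_{i'}$ descends by at least $\frac12\sum_{i<j<i'}d_j$. The rest of the chain has length at most $|E|$, which gives the second inequality.

Apart from $i$ and $i'$, the edges of $E$ in a run form at most two sequences of consecutive edges which miss the axis. Along such a sequence consider the angle between $e$ and the ray from $P_j$ through the $j$-th edge. It lies in $(0,\pi)$. Since $P_{j+1}$ is below $P_j$, it decreases at each step by $\alpha_j$ or $\pi-\alpha_j$, hence by at least $\sin\alpha_j$. So a run contributes at most $2(\pi+1)+2<11$ to $\sum_{j\in E}\sin\alpha_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
The $d_j$ are positive, and those with indices of equal parity are independent. Choose $\tau\in(0,1)$ so small that, with probability at least $1-e^{-3n}$ for large $n$, at least $n/2$ of them exceed $\tau$. Then choose $\tau'>0$ so small that, with the same probability, at most $\tau n/20$ indices satisfy $\sin\alpha_j<\tau'$.

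On both events Lemma \ref{low} gives $|E|\le\tau n/20+11(\ind c+1)/\tau'$. Put $x_0=\tau\tau'/300$. If $\ind c\le x_0n+3$ and $n$ is large, then $|E|\le\tau n/10$ and
$$f(c)\le\frac{\tau n}{10}-\frac\tau2\Big(\frac n2-\frac{\tau n}{10}\Big)<0 .$$
So for $p\le x_0n$ the expectation of $c^+(p+2)+c^+(p+3)$ is at most $4^n\cdot2e^{-3n}\le e^{-n}$. Apply Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(c)]
Let $L$ equal $1$ with probability $u$ and be uniform in $(0,1)$ otherwise. Let $\mu$ be the law of $L^N$. As $N\to\infty$, the direction of the chord of a planar chain tends to that of the sum of its longest edges. So $a_k$ tends to a limit $a_k(u)$.

Let $\Theta_a$ denote a sum of $a$ independent turning angles. If the $i$-th edge alone is longest, the limit of $\E|\sin\gamma_1\sin\gamma_k|$ is $E_i=\E|\sin\Theta_{i-1}|\cdot\E|\sin\Theta_{k-i}|$. If exactly two edges $i<j$ are longest, the limiting chord bisects them, and the limit is
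$$E_{ij}=\E\,\big|\sin(\Theta_{i-1}+\tfrac12\Theta'_{j-i})\,\sin(\tfrac12\Theta'_{j-i}+\Theta''_{k-j})\big| ,$$
with independent $\Theta,\Theta',\Theta''$. Separating the cases by the number of edges of length $1$ gives
$$a_k(0)=\frac1k\sum_iE_i,\qquad a_k(u)-a_k(0)=u^2\sum_{i<j}\Big(E_{ij}-\frac{E_i+E_j}{2}\Big)+O(k^3u^3).$$
The numbers $a_k(0)$ are bounded away from zero for $k\ge3$. So $\sum a_k(0)z^k=1$ for some $z\in(0,1)$. Put $G(t)=\sum_{a\ge0}z^a\,\E|\sin(t+\Theta_a)|$. Summing over $k$, we find
$$\sum_ka_k(u)z^k=1+u^2\sum_{a\ge1}z^{a+1}\,\E\big(G(\Theta_a/2)^2-G(0)G(\Theta_a)\big)+O(u^3).$$
We claim that every expectation on the right is positive.

The function $G$ is positive, even and $\pi$-periodic, and $G(t)=|\sin t|+z\,\E\, G(t+\Theta_1)$. The operator $\partial_t^2+1$ sends $|\sin t|$ to twice the sum of the unit masses at $\pi\Z$. Hence $G''+(1-z)G=0$ on $(0,\pi)$. It follows that $G(t)=C\cos(\nu(t-\pi/2))$ on $[0,\pi]$, with $\nu=\sqrt{1-z}$ and $C>0$. By the addition formula, for $0\le t\le\pi$,
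$$\tfrac12\big(G(t/2)^2+G(t/2+\pi/2)^2\big)=\tfrac12\big(C^2+G(0)G(t)\big)>G(0)G(t).$$
The law of $\Theta_a$ modulo $2\pi$ is invariant under translation by $\pi$, and the claim follows.

So for some small $u>0$ and some $z'$ slightly less than $z$ we have $\sum a_k(0)z'^k<1<\sum a_k(u)z'^k$. By dominated convergence these inequalities persist for a large finite $N$. For the two resulting laws, $\rho$ lies on different sides of $2/z'$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

We first count some critical points for $l_i=1$ and $\alpha_i=\alpha_*$, using the eight planar shapes in the table. The first column lists the directions of the edges as multiples of $\alpha_*$. The second gives the direction of the chord, computed from $e^{i\alpha_*}=(1+2\sqrt2\,i)/3$. The third gives the acute angles between the chord and the two end edges. Angles are in degrees, rounded to one decimal. We put the end angles into three classes: class $1$ is $[70,89]$, class $2$ is $[53,54]$, and class $3$ is $[21,36]$.

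\begin{center}
\begin{tabular}{l|c|c|c}
directions & chord & end angles & classes\\ \hline
$0\,1$ & 35.3 & 35.3, 35.3 & 3, 3\\
$0\,1\,0$ & 22.0 & 22.0, 22.0 & 3, 3\\
$0\,1\,2$ & 70.5 & 70.5, 70.5 & 1, 1\\
$0\,1\,2\,3$ & 105.8 & 74.2, 74.2 & 1, 1\\
$0\,1\,0\,1\,0$ & 27.2 & 27.2, 27.2 & 3, 3\\
$0\,1\,2\,1\,0$ & 53.1 & 53.1, 53.1 & 2, 2\\
$0\,1\,2\,1\,2$ & 88.0 & 88.0, 53.1 & 1, 2\\
$0\,1\,0\,1\,2$ & 53.1 & 53.1, 88.0 & 2, 1
\end{tabular}
\end{center}

Each shape gives two pieces, upward and downward, and all of them are nondegenerate critical points. Indeed, $012$ gives the cis pieces. In each other row the direction of the chord differs, modulo $180^\circ$, from the directions of the edges. It also differs from the directions of the chords of the proper initial subchains, which lie among $0$, $22.0$, $35.3$ and $70.5$. So Lemma \ref{hess} applies.

Consider a joint at which the acute end angles are $\bar\phi,\bar\phi'$. By (\ref{comp}), the two edges are compatible if they lie in the same hemisphere and $|\bar\phi-\bar\phi'|<\alpha_*<\bar\phi+\bar\phi'$. They are also compatible if they lie in opposite hemispheres and $\bar\phi+\bar\phi'>180^\circ-\alpha_*$. So after an end of class $i$, a shape starting with class $j$ can be attached in at least $K_{ij}$ of its two directions, where
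$$K=\begin{pmatrix}2&2&1\\2&1&1\\1&1&0\end{pmatrix}.$$
Counted by their classes and by their numbers of edges, the shapes have the generating matrix
$$W(z)=\begin{pmatrix}z^3+z^4&z^5&0\\z^5&z^5&0\\0&0&z^2+z^3+z^5\end{pmatrix}.$$
Each fold contributes two sheets. Hence the number of critical points in $X_m$ which are built from these pieces, begin with the upward cis piece and end in class $1$ is at least the coefficient of $z^{m-3}$ in $\sum_{r\geq0}\big((2KW(z))^r\big)_{11}$. All these points are nondegenerate by Lemma \ref{split}.

For $z=5/11$ and $v=(1,\ 0.926,\ 0.38)^{T}$ one computes, componentwise,
$$2W(z)v\ge(0.3091,\ 0.0747,\ 0.2431)^{T},\qquad 2KW(z)v\ge(1.010,\ 0.936,\ 0.383)^{T}>v .$$
So the irreducible matrix $2KW(z)$ has spectral radius greater than $1$ at $z=5/11$, and hence also at some smaller $z$. The above series diverges there. Thus, for some $\rho_1>2.2$ and infinitely many $m$, there are at least $\rho_1^m$ such critical points.

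Their heights take at most $(2m+1)^8$ values. We can therefore fix $\rho_2>2.2$, an integer $m$, and a set $\mathcal W\subset X_m$ of at least $\rho_2^m$ nondegenerate critical points of the same height, with end angles in $[70^\circ,110^\circ]$. Reversing $e$ gives a set $-\mathcal W$ with the same properties and the opposite height.

Call the four pieces of shapes $012$ and $0123$ {\it letters}. Their end angles also lie in $[70^\circ,110^\circ]$. Choose $\delta$ so small that, for all parameters near those of the cycloalkane, the letters and the points of $\pm\mathcal W$ continue to critical points with boxes of depth $\delta$. We also require that the end angles on these boxes lie in $(60^\circ,120^\circ)$, and that the boxes of distinct points of $\mathcal W$, or of $-\mathcal W$, are disjoint. Any sequence of such boxes is then a string. Take $k_0,h_0,\kappa,\varepsilon_0$ from Proposition \ref{strings}.

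The letters have heights $\pm5/3$ and $\pm4\sqrt6/9$, which generate a dense subgroup of $\R$. So there is a word $w$ in the letters with height in $(\kappa/4,\kappa/2)$. Let $|w|$ be its number of edges, and let $-w$ be the word with $e$ reversed. If $\varepsilon\le\varepsilon_0$ is small, the height of $w$ lies in $(\kappa/8,\kappa)$ for all the parameters allowed in Theorem \ref{thm3}.

Fix $\beta>0$ with $\rho_2^{1-\beta}>2.2$. Divide the edges after the first $k_0$ into three groups:
\begin{itemize}
\item $2r$ blocks with $m$ edges each, where $2rm=(1-\beta)n-O(1)$;
\item $\lfloor\beta n/|w|\rfloor$ slots with $|w|$ edges each;
\item a bounded remainder of at least six edges, which we fill with letters.
\end{itemize}
In the $2r$ blocks choose arbitrary points of $\mathcal W$ and $-\mathcal W$ alternately. There are at least $\rho_2^{2rm}\ge2.2^n$ choices for large $n$.

For each choice, the sum of $h_0$ and the heights of the blocks and of the remainder is at most $C\varepsilon n+C$ in absolute value. Here $C$ does not depend on $\varepsilon$ or $n$. Fill the slots one after another with $w$ or $-w$, always with the sign opposite to that of the current sum. If $C\varepsilon<\beta\kappa/(16|w|)$ and $n$ is large, the sum enters $(-\kappa,\kappa)$ and stays there.

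We obtain at least $2.2^n$ pairwise disjoint strings of depth $\delta$ with heights within $\kappa$ of $-h_0$. Applying Proposition \ref{strings} to each value of the index and adding, we get $b(Z)\ge2.2^n$ for $Z=M$ and for $Z=R$.\qed

\end{document}
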